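# The number of generalized Kummer structures on a K3 surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every complex projective K3 surface $X$ we determine the number of $\operatorname{Aut}(X)$-orbits of $9\mathbf A_2$-configurations of smooth rational curves. In Picard number 20 the answer involves the class group of a real or split quadratic order. In particular, we decide for every smooth plane cubic whether all such configurations on the double plane branched over its dual sextic are equivalent. We also prove that $\operatorname{Km}_3(A)\cong\operatorname{Km}_3(B)$ always implies $A\cong B$.

## 1. Introduction

Let $A$ be a complex abelian surface and $G$ a group of order 3 of symplectic automorphisms fixing the origin. The minimal resolution $\operatorname{Km}_3(A,G)$ of $A/G$ is a K3 surface. Its exceptional curves form a *$9\mathbf A_2$-configuration*: nine disjoint pairs of $(-2)$-curves, the two curves of each pair meeting once. Every such configuration on a projective K3 surface arises in this way [Ba1].

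A *generalized Kummer structure* on $X$ is an isomorphism class of pairs $(A,G)$ with $\operatorname{Km}_3(A,G)\cong X$. These structures correspond bijectively to the $\operatorname{Aut}(X)$-orbits of $9\mathbf A_2$-configurations [KRS, §2.2]. We write $N(X)$ for their number and $\rho$ for the Picard number of $X$. If $N(X)>0$, then $\rho\in\{19,20\}$. When $\rho=19$, let $L_X$ generate the orthogonal complement of a configuration in $\operatorname{NS}(X)$.

### Previous results

For $\lambda^3\ne1$, let $E_\lambda$ be the cubic $x^3+y^3+z^3=3\lambda xyz$. Let $X_\lambda$ be the minimal resolution of the double plane branched over the nine-cuspidal dual sextic. Kohel, Roulleau and Sarti constructed nine further configurations on $X_\lambda$ for generic $\lambda$. Their main theorem [KRS, Theorem 2] says that these nine lie in the orbit of the configuration over the cusps. They also asked whether $\operatorname{Km}_3(A)\cong\operatorname{Km}_3(B)$ implies $A\cong B$.

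The later results for projective surfaces were proved for $\rho=19$.

* Roulleau and Sarti constructed examples with $N(X)\ge2$, so $X$ need not determine the *pair* $(A,G)$ [RS1]. They showed that $X$ determines the transcendental Hodge lattice of $A$ [RS1, RS2].
* Roulleau proved that $X$ determines $A$ up to duality, and determines $A$ itself if $9\nmid L_X^2$ [Ro, Theorem 2].
* Suppose that $\operatorname{End}(A)\otimes\mathbb Q$ is a division algebra, and let $e_3$ be the number of elliptic points of order 3 on the associated Shimura curve. Then $N(X)=e_3/2$ if $9\nmid L_X^2$, and $N(X)\le 2e_3$ otherwise [Ro, Theorem 3]. Equality is asserted there for $L_X^2\equiv18\pmod{54}$; we correct this in Remark 3.1. The number $e_3$ is computed for $3\mid L_X^2$ in [CR].

I know of no previous formula for $\rho=20$.

### New results

**Theorem A.** *If $\operatorname{Km}_3(A,G)\cong\operatorname{Km}_3(B,G')$ for abelian surfaces $A$ and $B$, then $A\cong B$.*

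**Theorem B.** *Let $X$ be a projective K3 surface with $\rho=19$ carrying a $9\mathbf A_2$-configuration, and write $L_X^2=2n$. Let $s$ be the number of distinct primes dividing $n/\gcd(n,3)$. Then*
$$N(X)=\max(1,2^{s-1}).$$

For $\rho=20$, the form $x^2/2$ on the transcendental lattice $T_X$ is a positive definite integral binary quadratic form. Write it as $m$ times a form $T_0$ with coprime coefficients and discriminant $D_0<0$. Put $D=m^2D_0$. Let $\mathcal O_\Delta$ denote the quadratic order of discriminant $\Delta$, and $\operatorname{Pic}(\mathcal O_\Delta)$ its class group in the wide sense. Square discriminants are allowed: $\mathcal O_{f^2}=\{(a,b)\in\mathbb Z^2:a\equiv b\bmod f\}$ has class group $(\mathbb Z/f)^\times/\{\pm1\}$.

**Theorem C.** *Let $X$ be a K3 surface with $\rho=20$. Then $N(X)>0$ if and only if*

$(*)$ *$3\mid D$, the form $T_0$ takes a value $\equiv1\pmod 3$, and $m\in\{m',3m'\}$, where every prime factor of $m'$ is $\equiv1\pmod 3$.*

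*Assume $(*)$. Let $r$ be the number of distinct primes dividing $m'$, put $\Delta=-D/3$, and set*
$$\mathrm{Cl}=\begin{cases}\operatorname{Pic}(\mathcal O_\Delta)/\langle[\mathfrak p]\rangle&\text{if }3\mid m\text{ and }3\nmid D_0,\text{ where }\mathfrak p^2=(3),\\ \operatorname{Pic}(\mathcal O_\Delta)&\text{otherwise.}\end{cases}$$

**(1)** *If $r=0$, then*
$$N(X)=\tfrac12\bigl(|\mathrm{Cl}|+\varepsilon\,|\mathrm{Cl}[2]|\bigr).$$
*Here $\varepsilon=1$ if some $c\in\Sigma$ is represented by $T_0$ over $\mathbb Z_p$ for all $p\neq3$, and $\varepsilon=0$ otherwise, where*
$$\Sigma=\begin{cases}\{1,-1\}&\text{if }m=1,\ 9\nmid D_0,\\ \{1,3,-3\}&\text{if }m=3,\ 3\nmid D_0,\\ \{1\}&\text{otherwise.}\end{cases}$$

**(2)** *If $r\ge1$, then*
$$N(X)=\begin{cases}2^{r-1}|\mathrm{Cl}|&\text{if }D_0<-4,\\ \tfrac13\,2^{r-1}|\mathrm{Cl}|&\text{if }D_0=-3,\\ \tfrac12(2^{r-1}+\delta)|\mathrm{Cl}|&\text{if }D_0=-4.\end{cases}$$
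*Here $\delta=1$ if $x^2-3y^2=1$ has an integer solution with $2m'\mid x$, and $\delta=0$ otherwise.*

For the surfaces of [KRS] we obtain a statement about all configurations and all parameters.

**Theorem D.** *Let $\lambda^3\neq1$.*

1. *If $E_\lambda$ has no complex multiplication, then all $9\mathbf A_2$-configurations on $X_\lambda$ form a single $\operatorname{Aut}(X_\lambda)$-orbit.*
2. *Suppose $\operatorname{End}(E_\lambda)\cong\mathcal O_d$ with $d<0$. Let $\mathrm{Cl}$ be $\operatorname{Pic}(\mathcal O_{-3d})$ if $3\mid d$, and its quotient by the class of the prime above $3$ if $3\nmid d$. Then*
$$N(X_\lambda)=\tfrac12\bigl(|\mathrm{Cl}|+|\mathrm{Cl}[2]|\bigr).$$
*In particular, there is a single orbit if and only if $\mathrm{Cl}$ is trivial.*

For example, $d=-3\cdot9^k$ gives $|\mathrm{Cl}|=3^k$, so $N(X_\lambda)=(3^k+1)/2=1,2,5,14,\dots$. Thus $N$ is unbounded on the family $X_\lambda$, and it need not be a power of 2.

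The main new results are the counts in Theorems C and D. Theorem A is new for $\rho=20$ and for $9\mid L_X^2$. Theorem B removes the restrictions on $\operatorname{End}(A)$ and $L_X^2$ in [Ro, Theorem 3].

Counting through the Torelli theorem and lattice embeddings follows Nikulin [Ni] and Hosono–Lian–Oguiso–Yau [HLOY1, HLOY2]. Real quadratic class numbers appear in the latter authors' count of Fourier–Mukai partners in Picard number two.

## 2. Notation and quoted results

Lattices are even and nondegenerate, and $Q(x)=x^2/2$. We write $U$ for the hyperbolic plane and $A_2$ for the positive definite root lattice. For a lattice $L$, we write $L(k)$ for the rescaled lattice, $L^*$ for the dual, and $L_p=L\otimes\mathbb Z_p$. The kernel of $O(L)\to O(L^*/L)$ is $\widetilde O(L)$. The reflection in $v$ is $s_v(x)=x-\frac{x\cdot v}{Q(v)}v$. The word "represents" always refers to $Q$. Put
$$M=U(3)\oplus A_2 .$$

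We use the Torelli theorem and the standard description of the ample cone [Hu, Chapters 7–8], the Hasse–Minkowski theorem, and the following results.

**(F1)** ([Ba2, Be]; see also [KRS, §2.3] and [RS1, §2].) Let $\mathcal C$ be a $9\mathbf A_2$-configuration on $X$. Let $K_{\mathcal C}$ be the primitive closure of its span in $H^2(X,\mathbb Z)$, and let $M_{\mathcal C}=K_{\mathcal C}^\perp$. Then $M_{\mathcal C}\cong M$. The curves can be labelled $\Theta_a,\Theta_a'$, for $a\in\mathbb F_3^2$, so that $K_{\mathcal C}$ is generated by them and by the classes
$$\tfrac13\textstyle\sum_a f(a)(\Theta_a-\Theta_a'),\qquad f:\mathbb F_3^2\to\mathbb F_3\text{ affine}.$$
We call this abstract lattice $K$.

If $\mathcal C$ comes from $(A,G)$, then $H^2(A,\mathbb Z)^G\cong U\oplus A_2$. Its orthogonal complement is a copy of $A_2(-1)$ contained in $\operatorname{NS}(A)$. Push-forward is a Hodge isometry from $H^2(A,\mathbb Z)^G(3)$ onto a sublattice of index 3 in $M_{\mathcal C}$.

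**(F2)** ([Ni, §1.5, 1.13.3, 1.14.4].) If $T,S$ are mutual orthogonal complements in a unimodular lattice $H$ over $\mathbb Z$ or $\mathbb Z_p$, then $H$ defines an anti-isometry $T^*/T\cong S^*/S$. A pair of isometries of $T$ and $S$ extends to $H$ exactly when it is compatible with this gluing.

A lattice of signature $(2,0)$ or $(2,1)$ has a unique primitive embedding in the K3 lattice, up to isometries of the latter. The lattice $U\oplus A_2$ is unique in its genus. Hence so is $M\cong(U\oplus A_2)^*(3)$.

**(F3)** (Witt's theorem over local rings [Kn, §4].) Every isometry between primitive sublattices of an even unimodular $\mathbb Z_p$-lattice extends to the whole lattice. This includes $p=2$.

**(F4)** ([Sh].) If two abelian surfaces $A,B$ have Hodge isometric lattices $H^2(\,\cdot\,,\mathbb Z)$, then $B\cong A$ or $B\cong\hat A$.

**(F5)** ([OM, 101:8, 104:4].) Let $V$ be an indefinite rational quadratic space of dimension at least 3. The spinor norm $\theta:SO(V)\to\mathbb Q^\times/\mathbb Q^{\times2}$ is onto. Its kernel is dense in the kernel of the spinor norm over the finite adèles.

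We also need two elementary properties of $M$. In coordinates,
$$Q=3uv+x^2-xy+y^2\equiv(x+y)^2\pmod 3 .$$
So $Q$ takes only the values $0,1$ modulo 3, and
$$M^0:=\{w\in M:3\mid Q(w)\}=3M^*$$
is a sublattice of index 3. Since $3M^*\subset M$, a primitive vector $v$ satisfies $v\cdot M=\gcd(Q(v),3)\mathbb Z$. Hence, for primitive $v$ with $Q(v)\ne0$,
$$s_v\text{ preserves }M\iff Q(v)\text{ divides }3. \tag{2.1}$$
The same holds for $M_p$, with divisibility taken in $\mathbb Z_p$.

## 3. Proof of Theorem A

Let $X=\operatorname{Km}_3(A,G)$. The image of the push-forward in (F1) has index 3, and $Q$ is divisible by 3 on it. So the image is $M_{\mathcal C}^0$. Restricting to transcendental lattices gives a Hodge isometry
$$T_A(3)\cong\{t\in T_X:3\mid Q(t)\}. \tag{3.1}$$
The right side depends only on $X$. Hence there is a Hodge isometry $T_B\cong T_A$.

Put $H=H^2(A,\mathbb Z)$ and $V=\operatorname{NS}(A)\otimes\mathbb Q$. The space $V$ contains $A_2(-1)$ and an ample class, so it is indefinite of dimension at least 3. We let $O(V)$ act on $H\otimes\mathbb Q$, trivially on $T_A$.

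By Witt's theorem over $\mathbb Q$, extend $T_B\cong T_A$ to an isometry $H^2(B,\mathbb Q)\to H\otimes\mathbb Q$. Let $H'$ be the image of $H^2(B,\mathbb Z)$. Both $H$ and $H'$ are isometric to $U^3$ and contain $T_A$ primitively. By (F3), there are $g_p\in O(V_p)$, almost all trivial, with $H'_p=g_pH_p$.

Reflections in vectors of $A_2(-1)\otimes\mathbb Z_p$ with unit value of $Q$ preserve $H_p$. Multiplying $g_p$ on the right by one of them if necessary, we may assume $\det g_p=1$. For $p\neq3$, products of two such reflections have every unit as spinor norm, because $A_2\otimes\mathbb Z_p$ represents every unit.

Since $-1$ is not a square modulo 3, there is $c\in\mathbb Q^\times$ such that $c\,\theta(g_p)$ has even valuation for every $p$ and is a square for $p=3$. By (F5), choose $\gamma\in SO(V)$ with $\theta(\gamma)=c$, and replace $H'$ by $\gamma H'$. By the previous paragraph, we can now choose all $g_p$ with determinant and spinor norm 1.

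The density statement in (F5) gives an element of $SO(V)$ carrying $H$ to $H'$. It fixes $T_A$, so $H^2(A,\mathbb Z)$ and $H^2(B,\mathbb Z)$ are Hodge isometric. By (F4), $B\cong A$ or $B\cong\hat A$.

Finally, take $\xi\in A_2(-1)\subset\operatorname{NS}(A)$ with $\xi^2=-2$. The homomorphism $\phi_\xi:A\to\hat A$ has degree $(\xi^2/2)^2=1$. So $\hat A\cong A$. ∎

**Remark 3.1.** Let $J$ generate $G$. The class $\xi$ is orthogonal to the invariant classes. As an alternating form on $H_1(A,\mathbb C)$, it therefore makes the two eigenspaces of $J$ orthogonal to each other. Thus $\xi(Jx,y)=\xi(x,Jy)$, and $\phi_\xi$ is an isomorphism $(A,J)\cong(\hat A,\hat J)$, even when $A$ has no principal polarization.

In the arXiv text of [Ro, §2.5], these two pairs are stated to be distinct when $L_X^2\equiv18\pmod{54}$, and [Ro, Theorem 3] gives $N(X)=2e_3$ in that case. That value is too large. Indeed, by Theorem A, $N(X)$ is at most the number of conjugacy classes of subgroups of order 3 in $\operatorname{End}(A)^\times$, which is at most $e_3$. Our proofs use no result of [Ro].

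## 4. Configurations and lattice embeddings

Let $X$ be a projective K3 surface with $\rho\ge19$. Put $T=T_X$, and let $\mu$ be the group of Hodge isometries of $T$. If $\rho=19$, then $\mu=\{\pm1\}$ [Hu, Corollary 3.3.5]. If $\rho=20$, then $\mu=SO(T)$. This group has order 6 for $D_0=-3$, order 4 for $D_0=-4$, and order 2 otherwise.

The first lemma also follows from the computer calculation in [KRS, §5.3].

**Lemma 4.1.** *The isometries of $K$ that permute the eighteen curves induce all of $O(K^*/K)$.*

*Proof.* Under the pairing $\sum_a f(a)g(a)$, the annihilator of the affine functions on $\mathbb F_3^2$ is the space of polynomial functions of degree at most 2. So $K^*/K$ is the space of binary quadratic forms over $\mathbb F_3$. It is a nondegenerate ternary quadratic space, so its orthogonal group has order 48.

The group $GL_2(\mathbb F_3)$ permutes the indices $a$ and acts on $K^*/K$ with kernel $\{\pm1\}$. Its image has order 24. The image does not contain $-1$, because $-x^2$ is not the square of a linear form. Exchanging $\Theta_a$ and $\Theta'_a$ for all $a$ induces $-1$. ∎

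**Lemma 4.2.** *Let $M$ and $K$ be mutual orthogonal complements in an even unimodular lattice $H$, and let $T\subset M$. Let $h\in M\otimes\mathbb R$ satisfy $h\perp T$ and $h^2>0$. Then the $(-2)$-vectors of $H$ orthogonal to $T$ and $h$ are exactly the roots of $A_2(-1)^9\subset K$.*

*Proof.* A nonzero affine function on $\mathbb F_3^2$ is nonzero at 6 or 9 points. A nonzero function annihilating all affine functions is nonzero at 3 or more points, since affine functions include the constants and separate points. Each nontrivial coset of $A_2(-1)$ in its dual consists of vectors of square at most $-2/3$. Therefore nonzero vectors of $K^*$ have square at most $-2$, and vectors of $K\setminus A_2(-1)^9$ have square at most $-4$.

Let $\alpha$ be a $(-2)$-vector orthogonal to $T$ and $h$. Write $\alpha=\alpha_M+\alpha_K\in M^*\oplus K^*$. We have $\alpha_K\ne0$, because $M$ does not represent $-1$. Also $\alpha_M$ lies in the orthogonal complement of $T$ and $h$ in $M\otimes\mathbb R$, which is negative definite or zero. Since $\alpha_K^2\le-2$, we get $\alpha_M=0$. So $\alpha\in K$, and hence $\alpha\in A_2(-1)^9$. ∎

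Let $\operatorname{Emb}(T,M)$ be the set of primitive embeddings. That its non-emptiness characterizes generalized Kummer surfaces goes back to [Be, Ba2]. We need the following refinement.

**Proposition 4.3.** *The map $\mathcal C\mapsto(T\subset M_{\mathcal C}\cong M)$ induces a bijection from the $\operatorname{Aut}(X)$-orbits of $9\mathbf A_2$-configurations to $O(M)\backslash\operatorname{Emb}(T,M)/\mu$.*

*Proof.* The map is well defined, since automorphisms act on $T$ through $\mu$. Let $P\subset\operatorname{NS}(X)\otimes\mathbb R$ be the positive cone.

*Surjectivity.* Given $\iota\in\operatorname{Emb}(T,M)$, glue $M$ and $K$ to a K3 lattice $H$, as in (F1). By (F2), identify $H$ with $H^2(X,\mathbb Z)$ so that $\iota$ becomes the inclusion of $T$. Choose $h\in M\cap P$. After changing the identification by an element of the Weyl group of $X$, which fixes $T$, the class $h$ is nef.

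As $h$ is big and nef, the $(-2)$-curves orthogonal to $h$ form a basis of the root system of $h^\perp\cap\operatorname{NS}(X)$. By Lemma 4.2 they form a $9\mathbf A_2$-configuration $\mathcal C$ with $K_{\mathcal C}=K$. Hence $M_{\mathcal C}=M$.

*Injectivity.* For a configuration $\mathcal C$, put
$$P_{\mathcal C}=P\cap(M_{\mathcal C}\otimes\mathbb R),\qquad \kappa_{\mathcal C}=-\textstyle\sum_a(\Theta_a+\Theta'_a).$$
We claim that for every $h\in P_{\mathcal C}$, the class $h+t\kappa_{\mathcal C}$ is ample for small $t>0$.

Let $h_0$ be the orthogonal projection of an ample class to $M_{\mathcal C}\otimes\mathbb R$. It is the ample class plus a positive combination of the curves of $\mathcal C$, because the inverse Cartan matrix of $A_2$ has positive entries. So $h_0\in P_{\mathcal C}$, and $h_0\cdot Z>0$ for every $(-2)$-curve $Z\notin\mathcal C$. By Lemma 4.2, no such $Z$ is orthogonal to a point of the convex set $P_{\mathcal C}$. Hence $h\cdot Z>0$. The class $\kappa_{\mathcal C}$ has degree 1 on each curve of $\mathcal C$, and the $(-2)$-walls are locally finite in $P$. The claim follows.

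Now suppose $\mathcal C$ and $\mathcal C'$ give the same double coset. Then there is a Hodge isometry $\varphi:M_{\mathcal C}\to M_{\mathcal C'}$. Replacing $\varphi$ by $-\varphi$ if necessary, we have $\varphi(P_{\mathcal C})=P_{\mathcal C'}$.

By (F1) and Lemma 4.1, there is an isometry $K_{\mathcal C}\to K_{\mathcal C'}$ that maps curves to curves and is compatible with $\varphi$ under the gluings. Together they define a Hodge isometry of $H^2(X,\mathbb Z)$. It sends $h+t\kappa_{\mathcal C}$ to $\varphi(h)+t\kappa_{\mathcal C'}$, and both classes are ample for small $t>0$. By the Torelli theorem, $\mathcal C$ and $\mathcal C'$ lie in the same orbit. ∎

## 5. Localization and the proof of Theorem B

For $p\ne3$, the lattice $M_p\cong(U\oplus A_2)_p$ is unimodular. At 3 we have
$$M_3=\mathbb Z_3e\oplus\Lambda(3),\qquad Q(e)=1,\qquad \Lambda=(\langle2\rangle\oplus U)\otimes\mathbb Z_3,$$
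and $\Lambda$ is unimodular.

**Lemma 5.1.** *Let $T_p\subset M_p$ be primitive, with orthogonal complement $S_p$.*

1. *Let $p=3$. After applying an element of $O(M_3)$, there are mutual orthogonal complements $T',S'$ in $\Lambda$ such that:*
   * **(I)** *if $Q(T_3)\not\subset3\mathbb Z_3$, then $T_3=\mathbb Z_3e\oplus T'(3)$ and $S_3=S'(3)$;*
   * **(II)** *if $Q(T_3)\subset3\mathbb Z_3$, then $T_3=T'(3)$ and $S_3=\mathbb Z_3e\oplus S'(3)$.*
2. *For every $p$, any two primitive embeddings of $T_p$ in $M_p$ differ by an element of $O(M_p)$.*

*Proof.* Any $e'\in M_3$ with $Q(e')=1$ is equivalent to $e$ under $O(M_3)$. Indeed, $Q(e+e')+Q(e-e')=4$, so one of the two terms is a unit, and the corresponding reflection sends $e'$ to $\pm e$. All unit values of $Q$ on $M_3$ are squares. So for (1) it suffices to find a vector with unit value of $Q$ in $T_3$ in case (I), and in $S_3$ in case (II).

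In case (I) this is the hypothesis. In case (II), $T_3\subset3\mathbb Z_3e\oplus\Lambda(3)$. Since $T_3$ is primitive, the projection $T_3/3T_3\to\Lambda/3\Lambda$ is injective. The pairing therefore gives a surjection $\Lambda(3)\to\operatorname{Hom}(T_3,3\mathbb Z_3)$. Choose $w\in\Lambda(3)$ with $w\cdot t=e\cdot t$ for all $t\in T_3$. Then $e-w\in S_3$ and $Q(e-w)\equiv1\pmod 3$.

Part (2) is (F3) if $p\ne3$. If $p=3$, put both embeddings in the form (1), sending the same vector of $T_3$ to $e$ in case (I). Then apply (F3) to $\Lambda$. ∎

Suppose now that $\operatorname{Emb}(T,M)\ne\emptyset$, and fix a primitive embedding $T\subset M$. Let $S$ be its orthogonal complement and $W=S\otimes\mathbb Q$. The groups $\mu$ and $O(W)$ act on the two summands of $M\otimes\mathbb Q=(T\otimes\mathbb Q)\oplus W$.

Let $\mathcal L$ be the set of lattices $L\subset M\otimes\mathbb Q$ in the genus of $M$ with $L\cap(T\otimes\mathbb Q)=T$. Each such $L$ is isometric to $M$ by (F2). By Witt's theorem over $\mathbb Q$, the map $L\mapsto(T\subset L\cong M)$ identifies $O(W)\backslash\mathcal L$ with $O(M)\backslash\operatorname{Emb}(T,M)$. Proposition 4.3 and Lemma 5.1(2) give
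$$N(X)=\bigl|(\mu\times O(W))\backslash\mathcal L\bigr|,\qquad \mathcal L={\prod_p}'\,O(W_p)/\Gamma_p . \tag{5.1}$$
Here $\Gamma_p$ is the stabilizer of $M_p$ in $O(W_p)$, and the prime means that almost all cosets are trivial. The elements $-1\in\mu$ and $-1\in O(W)$ act in the same way on $\mathcal L$.

**Proof of Theorem B.** Here $S=\mathbb ZL_X$, with $Q(L_X)=n$. The groups $\mu$, $O(W)$ and $O(W_p)$ all equal $\{\pm1\}$. By (2.1), $-1\in\Gamma_p$ if and only if $n$ divides 3 in $\mathbb Z_p$, that is, if and only if $p\nmid n/\gcd(n,3)$. So $\mathcal L=\{\pm1\}^s$, and $-1\in O(W)$ changes all signs. Now apply (5.1). ∎

## 6. Proof of Theorem C

Throughout this section $T=T_0(m)$ has rank 2.

### 6.1. Existence

The lattice $T$ embeds primitively in $M$ if and only if $T_p$ embeds primitively in $M_p$ for every $p$. Indeed, given local embeddings, Hasse–Minkowski gives $T\subset M\otimes\mathbb Q$, and $T_p$ is a primitive sublattice of $M_p$ for almost all $p$. At each remaining prime, Witt's theorem gives an isometric copy of $M_p$ in $M\otimes\mathbb Q_p$ containing $T_p$ primitively. The resulting global lattice is isometric to $M$ by (F2).

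We check the local conditions. Note that every rank one lattice embeds primitively in $U$.

* **$p\equiv1\pmod 3$.** Here $M_p\cong U_p^2$, which contains every even binary lattice primitively.
* **$p\equiv2\pmod3$.** The quadratic space $M/pM$ has Witt index 1, so $p\nmid m$ is necessary. Suppose $p\nmid m$. If $p=2$ and $D$ is odd, then $T_2$ is isometric to one of the two summands of $(U\oplus A_2)_2$. Otherwise $T_p=\mathbb Z_pt\oplus\mathbb Z_pt'$ with $Q(t)$ a unit. Embed $t$ in $A_2\otimes\mathbb Z_p$ and $t'$ primitively in $U_p$.
* **$p=3\nmid m$.** By Lemma 5.1(I), an embedding exists if and only if $T_3$ represents 1 and $3\mid D$.
* **$p=3\mid m$.** By Lemma 5.1(II), we must embed $T'=T_3(1/3)$ primitively in $\Lambda$. A plane in $\Lambda/3\Lambda$ is either nondegenerate, or is the orthogonal complement of an isotropic line and carries the form $x^2$. In both cases it represents 1. So $T'$ must represent 1. Conversely, if it does, then $T'=\langle2\rangle\oplus\mathbb Z_3t'$ embeds primitively in $\Lambda$.

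Since $m'\equiv1\pmod3$, these conditions together are $(*)$. We assume $(*)$ from now on and use the notation of (5.1).

### 6.2. The local stabilizers

The space $W$ has signature $(1,1)$. Since $\det M=-27$, its discriminant is $\Delta=-D/3$ modulo squares. Put $R=\mathcal O_\Delta$ and $F=R\otimes\mathbb Q$, with conjugation $x\mapsto\bar x$.

By the classical theory of binary forms, $W$ is a free $F$-module of rank one, and $SO(W)=\{u\in F:u\bar u=1\}$. The map $x\mapsto x/\bar x$ identifies $F^\times/\mathbb Q^\times$ with $SO(W)$. Every element of determinant $-1$ is a reflection, and conjugation by it inverts $SO(W)$. The same statements hold over $\mathbb Q_p$.

**Lemma 6.1.** *Let $B$ be a binary $\mathbb Z_p$-lattice of discriminant $\Delta$, up to squares of units.*

1. *$\widetilde O(B)$ contains a reflection if and only if $B$ represents a unit.*
2. *$\widetilde O(B)\cap SO(B)=\{x/\bar x:x\in R_p^\times\}$.*

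*Proof.* (1) If $v\in B$ is primitive, then $v\cdot B^*=\mathbb Z_p$. So $(s_v-1)B^*\subset B$ if and only if $Q(v)$ is a unit.

(2) Write $B=B_0(c)$, where $B_0$ represents a unit. Then $B$ is free of rank one over the order $R'\supset R_p$ of discriminant $\Delta/c^2$, and $B^*=(\sqrt\Delta)^{-1}B$. The group in question is therefore
$$\{u\in1+\sqrt\Delta\,R':u\bar u=1\}.$$
It contains $x/\bar x$ for $x\in R_p^\times$, because $x-\bar x\in\sqrt\Delta\,\mathbb Z_p$.

Conversely, let $u=1+\sqrt\Delta\,y$ have norm 1, with $y\in R'$. Expanding $u\bar u=1$ gives $y-\bar y=\sqrt\Delta\,y\bar y$. Hence $y\in R_p$ and $u\bar y=y$.

If $p\nmid\Delta$, then $R_p$ is maximal and unramified, so a solution of $u=x/\bar x$ can be scaled by $\mathbb Q_p^\times$ to a unit. If $p\mid\Delta$, then $R_p$ is local and contains $\sqrt\Delta/2$. Take $x=y$ if $y$ is a unit, and $x=(1+u)/2=1+y\sqrt\Delta/2$ otherwise. ∎

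**Lemma 6.2.** *The group $\Gamma_p$ contains a reflection if and only if $p\nmid m'$. The group $\Gamma_p^+=\Gamma_p\cap SO(W_p)$ is the image of $R_p^\times$, with one exception: if $3\mid m$ and $3\nmid D_0$, then $\Gamma_3^+$ is the image of $F_3^\times$.*

*Proof.* *Let $p\ne3$.* By (F2), $\Gamma_p=\widetilde O(S_p)$ and $|S_p^*/S_p|=|T_p^*/T_p|$. So $S_p$ has discriminant $\Delta$ up to squares of units. The planes $T/pT$ and $S/pS$ are mutual orthogonal complements in $M/pM$. If $Q$ vanishes on one of them, they coincide. Thus $S_p$ represents a unit if and only if $p\nmid m$. Apply Lemma 6.1.

*Let $p=3\nmid m$.* We are in case (I), and $\Gamma_3=\widetilde O(S')$. The determinants of $S'$ and $T'$ have the same valuation, namely $v_3(D)-1=v_3(\Delta)$. The lattice $S'$ represents a unit, since $\Lambda/3\Lambda$ has no totally isotropic plane. Apply Lemma 6.1.

*Let $p=3\mid m$.* We are in case (II), so
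$$S_3=\mathbb Z_3e\oplus\mathbb Z_3f,\qquad v_3(Q(f))=1+v_3(D_0)=v_3(\Delta). \tag{6.1}$$
We have $s_e\in\Gamma_3$.

If $3\nmid D_0$, then $T'$ is unimodular and $M_3=T_3\oplus S_3$. Moreover, by (6.1),
$$S_3=\{w\in W_3:Q(w)\in\mathbb Z_3\}. \tag{6.2}$$
Hence $\Gamma_3=O(W_3)$.

If $3\mid D_0$, we use $\widetilde O(S_3)\subset\Gamma_3\subset O(S_3)$. The group $S_3^*/S_3$ is cyclic of 3-power order, so its only isometries are $\pm1$. Thus $\widetilde O(S_3)$ has index at most 2 in $O(S_3)$. Since $9\mid Q(f)$, (2.1) shows that $s_f\notin\Gamma_3$. So $\Gamma_3=\widetilde O(S_3)$, and Lemma 6.1 applies. ∎

### 6.3. The class group action

Put $\mathcal E=SO(W)\backslash\mathcal L$. By Lemma 6.2, a lattice $(g_pM_p)_p$ has a well-defined *sign vector*
$$\eta=(\det g_p)_{p\mid m'}\in\{\pm1\}^r .$$
This splits $\mathcal E$ into $2^r$ subsets $\mathcal E_\eta$.

The commutative group $\prod'_pSO(W_p)$ acts transitively on the lattices with a given sign vector, with stabilizer $\prod_p\Gamma_p^+$. So each $\mathcal E_\eta$ is a principal homogeneous space under
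$$SO(W)\Big\backslash{\prod_p}'SO(W_p)\Big/\prod_p\Gamma_p^+\;\cong\;\mathrm{Cl}.$$
The isomorphism follows from Lemma 6.2, from $SO(W_p)=F_p^\times/\mathbb Q_p^\times$, and from the idelic identities
$$\operatorname{Pic}(R)=F^\times\backslash\widehat F^\times/\widehat R^\times,\qquad \widehat{\mathbb Q}^\times=\mathbb Q^\times\widehat{\mathbb Z}^\times .$$
In the exceptional case of Lemma 6.2, $R$ is maximal and ramified at 3, and dividing by $F_3^\times$ kills exactly $\langle[\mathfrak p]\rangle$.

All reflections in $O(W)$ induce the same involution $\sigma$ of $\mathcal E$. It maps $\mathcal E_\eta$ to $\mathcal E_{-\eta}$, and $\sigma(cx)=c^{-1}\sigma(x)$ for $c\in\mathrm{Cl}$. By (5.1),
$$N(X)=\bigl|(\mu/\{\pm1\}\times\langle\sigma\rangle)\backslash\mathcal E\bigr| . \tag{6.3}$$

If $r\ge1$, then $\sigma$ has no fixed point. This proves Theorem C(2) when $D_0<-4$.

### 6.4. The case $r=0$

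If $D_0\in\{-3,-4\}$, then $\Delta\in\{1,9,12\}$. In these cases $\mathrm{Cl}$ is trivial and $\varepsilon=1$, so both sides of the formula equal 1.

Assume $D_0<-4$. By (6.3), $N(X)=\frac12(|\mathrm{Cl}|+|\mathcal E^\sigma|)$. The fixed set $\mathcal E^\sigma$ is either empty or a principal homogeneous space under $\mathrm{Cl}[2]$. It remains to show that it is nonempty exactly when $\varepsilon=1$.

A fixed point exists if and only if some $L\in\mathcal L$ is preserved by a reflection of $W$. By (2.1), this means that $L\cap W$ represents some $c\in\{1,3,-3\}$; the value $-1$ is not represented by $M$. For a given $c$, such an $L$ exists if and only if
$$S_p\text{ represents }c\text{ for every }p. \tag{6.4}$$
Necessity is clear. Conversely, (6.4) and Hasse–Minkowski give $v\in W$ with $Q(v)=c$, since $W$ is indefinite. At the finitely many primes with $v\notin S_p$, Witt's theorem gives $g_p\in O(W_p)$ with $v\in g_pS_p$. Take $g_p=1$ elsewhere and $L=(g_pM_p)_p$.

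*Primes $p\ne3$.* We claim that $S_p$ represents a unit $c$ if and only if $T_p$ represents $3c$. If $p\nmid D$, both lattices are unimodular and represent all units.

Suppose $p\mid D$ and $t\in T_p$ has $Q(t)=a\in\mathbb Z_p^\times$. Then $T_p=\mathbb Z_pt\oplus\mathbb Z_pt'$. By Lemma 5.1(2), we may assume that $t\in A_2\otimes\mathbb Z_p$ and $t'\in U_p$. View $A_2$ as the Eisenstein integers. Then $\sqrt{-3}\,t$ lies in $S_p$ and has $Q=3a$. The same argument applies with $T_p$ and $S_p$ exchanged. Since 9 is the square of a unit, the claim follows.

*The prime 3 when $m=1$.* Here $S_3=S'(3)$, which does not represent 1. By (F3) we may place the rank one lattice $T'$ in $U_3$, so $S'\cong\langle2\rangle\oplus T'(-1)$. Thus $S'$ always represents 1, and it represents $-1$ if and only if $9\nmid D_0$. So $c=3$ is allowed at 3, and $c=-3$ is allowed exactly when $9\nmid D_0$. By the claim, the conditions at $p\neq3$ say that $T_0$ represents $1$, respectively $-1$.

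*The prime 3 when $m=3$.* By the claim, the conditions at $p\ne3$ say that $T_0$ represents $c$. By (6.1), $S_3$ always represents 1, and it does not represent $\pm3$ if $3\mid D_0$. If $3\nmid D_0$, the condition at 3 follows from the others. Indeed, if the binary space $W$ represents $c$ at all other places, it does so at 3 by Hilbert reciprocity, and then (6.2) applies.

In each case, (6.4) holds for some $c\in\{1,3,-3\}$ if and only if $\varepsilon=1$. This proves Theorem C(1).

### 6.5. The cases $r\ge1$ and $D_0\in\{-3,-4\}$

Let $\zeta\in\mu$ have order 3 if $D_0=-3$, and order 4 if $D_0=-4$. Its trace $\tau$ is $-1$, respectively $0$, and it generates $\mu/\{\pm1\}$.

By Lemma 5.1(2), $\zeta M_p=z_pM_p$ for some $z_p\in O(W_p)$, almost all trivial. Intersecting with $W_p$ shows that $z_p\in O(S_p)$. For $p\nmid m'$ we may take $\det z_p=1$, by Lemma 6.2.

Let $p^k$ exactly divide $m'$, with $k\geq1$. Then $p\ge7$ and $S_p^*/S_p\cong T_p^*/T_p\cong(\mathbb Z/p^k)^2$. So $S_p(p^{-k})$ is unimodular, and $\Gamma_p$ consists of the norm one elements congruent to 1 modulo $p^k$ in the maximal order of $F_p$. The gluing intertwines $\zeta$ on $T_p/p^kT_p$ with $z_p^{-1}$ on $S_p/p^kS_p$. Hence
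$$\det z_p=1,\qquad z_p+\bar z_p\equiv\tau\pmod{p^k}. \tag{6.5}$$

Since $\zeta$ commutes with $O(W_p)$, we have $\zeta g_pM_p=z_p^{\det g_p}g_pM_p$. So $\zeta$ preserves each $\mathcal E_\eta$ and acts on it as translation by the class of $(z_p^{\eta_p})_p$, where we put $\eta_p=1$ for $p\nmid m'$. This translation is trivial if and only if there is $u\in SO(W)$ with
$$u\in z_p^{\eta_p}\Gamma_p^+\quad\text{for all }p. \tag{6.6}$$
Such a $u$ preserves $S$, so it is a norm one unit of the maximal order of $F$.

**The case $D_0=-3$.** Here $F=\mathbb Q\times\mathbb Q$, so $u=\pm1$. By (6.5), this would force $\pm2\equiv-1$ modulo a prime $p\ge7$, which is false. So $\zeta$ acts freely on each $\mathcal E_\eta$. As $\sigma$ exchanges $\eta$ and $-\eta$, (6.3) gives $N(X)=2^r|\mathrm{Cl}|/6$.

**The case $D_0=-4$.** Here $m=3m'$ and $F=\mathbb Q(\sqrt3)$. Write $u=x+y\sqrt3$, with $x,y\in\mathbb Z$ and $x^2-3y^2=1$. We examine (6.6) at each prime.

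* If $p\nmid2m'$, then $M_p=T_p\oplus S_p$ and $\Gamma_p=O(S_p)$. Since $R_p$ is maximal, $u$ preserves $S_p$, and there is no condition.
* If $p=2$, then $\zeta$ acts nontrivially on $T_2^*/T_2$, so $z_2\notin\Gamma_2$. The group $SO(S_2)$ is the norm one group of $\mathbb Z_2[\sqrt3]$. In it exactly one of $x,y$ is even, and $\Gamma_2^+$ is the index two subgroup defined by $u\equiv1\pmod 2$. So the condition is that $x$ is even.
* If $p^k$ exactly divides $m'$, there are exactly two elements of norm 1 and trace 0 modulo $p^k$, namely $z_p$ and $z_p^{-1}\equiv-z_p$. So the condition holds for some $\eta_p$ if and only if $p^k\mid x$. In that case $u$ determines $\eta_p$, and $-u$ gives the opposite sign.

Thus (6.6) is solvable for some $\eta$ if and only if $\delta=1$.

Every solution has the form $u=\pm(2+\sqrt3)^j$ and satisfies $u^2\equiv-1\pmod{m'}$. If the cyclic group generated by $2+\sqrt3$ modulo $m'$ contains a square root $w$ of $-1$, its only square roots of $-1$ are $w$ and $w^3=-w$. So all solutions agree up to sign modulo $m'$. Therefore $\zeta$ acts trivially on exactly $2\delta$ of the sets $\mathcal E_\eta$. It acts as a free involution on the others, because $\zeta^2=-1$ acts trivially. By (6.3),
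$$N(X)=\frac12\Bigl(2\delta\,|\mathrm{Cl}|+(2^r-2\delta)\frac{|\mathrm{Cl}|}2\Bigr)=\frac{(2^{r-1}+\delta)\,|\mathrm{Cl}|}{2}.$$
This completes the proof of Theorem C. ∎

## 7. Proof of Theorem D

Put $E=E_\lambda$, with a flex as origin, and let
$$A=\{(P_1,P_2,P_3)\in E^3:P_1+P_2+P_3=0\}\cong E\times E .$$
The quotient of $A$ by the symmetric group is the dual plane. Its quotient by the alternating group $G$ is the double plane branched over the dual sextic. So $X_\lambda=\operatorname{Km}_3(A,G)$, as in [BL]. Let $\mathcal C$ be the configuration over the cusps. The pull-back $h$ of a line lies in $M_{\mathcal C}\cap\operatorname{NS}(X_\lambda)$ and has $Q(h)=1$.

If $E$ has no complex multiplication, then $T_A$ has rank 3. So $\rho=19$ and $n=1$, and Theorem B gives $N(X_\lambda)=1$.

Suppose $\operatorname{End}(E)\cong\mathcal O_d$. Then $\rho=20$. The bilinear form on $M/3M$ has rank one, with radical $M^0/3M$. Since $h\notin M_{\mathcal C}^0$ and $T\perp h$, we get $T\subset M_{\mathcal C}^0$. By (3.1), $T\cong T_A(3)$.

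We have $\operatorname{NS}(E\times E)\cong U\oplus\mathcal O_d(-1)$, where $\mathcal O_d$ carries the norm form. So $T_A$ has the same signature and discriminant form as $\mathcal O_d$. By [Ni, 1.9.4], it lies in the genus of the principal form of discriminant $d$. In the notation of Theorem C,
$$m=3,\qquad D_0=d,\qquad r=0,\qquad \varepsilon=1,\qquad \Delta=-3d .$$
Theorem C(1) now gives the stated formula. ∎
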